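\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{\it Remark}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HP}{H^*_{\mathcal{P}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{{}^{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Cohomology of classical groups with coefficients in polynomials of semilinear matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the stable cohomology of classical groups with coefficients in polynomials of matrices whose rows and columns carry arbitrary, unrelated Frobenius twists. It is a polynomial algebra. We also give the Poincar\'e series when exterior and divided powers are allowed.
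\end{abstract}

\section{Introduction}

Let $\K$ be a field of characteristic $p>0$. Strict polynomial functors \cite{FS} give access to the rational cohomology of classical groups of large rank. If $B$ is a bifunctor of bidegree $(d,d)$, then $H^*(GL_N,B(\K^N,\K^N))$ does not depend on $N\ge d$ \cite[Th.~1.5]{FF}. This stable value is written $\HP(GL,B)$; for unequal degrees the cohomology is zero. Orthogonal and symplectic groups stabilize in the same way \cite{T10}.

Touz\'e \cite{T07} determined the Poincar\'e series of $\HP(GL,S^{\mu_1(r)}gl\otimes\dots\otimes S^{\mu_n(r)}gl)$. His result is now a case of the untwisting theorem of Cha{\l}upnik and Touz\'e \cite{Ch,T13}:
\begin{equation}\label{untwist}
\HP(GL,B^{(r)})\simeq \HP\bigl(GL,B(-,E_r\otimes-)\bigr).
\end{equation}
Here $E_r$ is the graded space with Poincar\'e series $E_r(t)=1+t^2+\dots+t^{2p^r-2}$. For orthogonal and symplectic groups, see \cite{Ph}. Formula \eqref{untwist} removes a twist common to all the factors. But coefficients with several different twists occur naturally, for example in Steinberg's tensor product theorem and in the cohomology of the additive group of $gl$. For polynomials of vectors and covectors, different twists are treated in \cite{FFSS}. We treat matrices, and we twist their source and target separately, by considering $gl^{(a,b)}=\mathcal{H}om(I^{(a)},I^{(b)})$.

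Fix pairs of nonnegative integers $(a_i,b_i)$, $1\le i\le n$. Write the letter $i$ with $a_i$ closing brackets on its left and $b_i$ opening brackets on its right:
$$\underbrace{)\cdots)}_{a_i}\ i\ \underbrace{(\cdots(}_{b_i}\ .$$
If a nonempty word written around a circle has as many opening as closing brackets, then its brackets match in pairs. A \emph{necklace} is such a word with a digit $\eps\in\{0,\dots,p-1\}$ on each pair, taken up to rotation. It is \emph{primitive} if no nontrivial rotation preserves it. The \emph{depth} $h$ of a letter or of a pair is the number of pairs that strictly enclose it. For a necklace $w$ we put
$$\deg w=\sum_{\text{pairs}}2\eps p^{h},\qquad z_w=t^{\deg w}\prod_{\text{letters } i\text{ of }w}x_i^{\,p^{h}}.$$
In Poincar\'e series, $t$ records the cohomological degree and $x_i$ records $\mu_i$.

\begin{theorem}\label{thmGL}
For every $p$ and all $(a_i,b_i)$, the algebra
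$$\bigoplus_{\mu\in\mathbb{N}^n}\HP\bigl(GL,\,S^{\mu_1}gl^{(a_1,b_1)}\otimes\dots\otimes S^{\mu_n}gl^{(a_n,b_n)}\bigr)$$
is polynomial. It has one generator of multidegree $z_w^m$ for each primitive necklace $w$ and each $m\ge1$. In particular it vanishes in odd degrees. Its Poincar\'e series is
$$\prod_{m\ge1,\ p\nmid m}\det\bigl(1-\mathbf{T}(t^m,x_1^m,\dots,x_n^m)\bigr)^{-1},\qquad
\mathbf{T}=\sum_{i=1}^n\sum_{h\ge0}x_i^{p^h}E_{b_i}(t^{p^h})\,\mathbf{u}_{a_i+h,\,b_i+h},$$
where the $\mathbf{u}_{k,l}$ are the matrix units indexed by $\mathbb{N}\times\mathbb{N}$.
\end{theorem}

When all the twists equal $r$, the series is $\prod_{m\ge1}(1-E_r(t^m)\sum_ix_i^m)^{-1}$, which is the generating function for the main theorem of \cite{T07}. For $S^*gl\otimes S^{*(r)}gl$ one finds
$$\prod_{m\ge1}\frac{1-x_1^{mp^r}}{(1-x_1^m)\bigl(1-x_1^{mp^r}-E_r(t^m)x_2^m\bigr)}\;.$$

The result extends to the other classical groups and to the other classical functors. Let $G$ be $GL(V)$, $Sp(V)$ or the split even orthogonal group $O(V)$. Let $M_1,\dots,M_n$ be modules of the form $X_{\bar\alpha}\otimes X_\alpha$, $S^2X_\alpha$ or $\Lambda^2X_\alpha$, where each $X_\alpha$ is the $b(\alpha)$-th twist of $V$ or of $V^\vee$. In the last two cases we put $\bar\alpha=\alpha$. Let $F_i^*$ be $S^*$, $\Lambda^*$ or $\Gamma^*$, and put $\kappa_i=0$, $1$ or $2$ accordingly.

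The letters are now the indices $\alpha$. A letter has $a(\alpha)=b(\bar\alpha)$ closing and $b(\alpha)$ opening brackets, and it carries the variable $x_i$ and the integer $\kappa_i$ of its module. If $G=GL(V)$, then $\beta$ may follow $\alpha$ only when $X_\alpha$ and $X_{\bar\beta}$ have opposite variances. We write $\kappa(w)$ for the sum of the integers carried by the letters of $w$.

The \emph{mirror} $\bar w$ is obtained by reflecting the circle and replacing each $\alpha$ by $\bar\alpha$. If $w=\bar w$ is primitive, a unique reflection preserves it. This reflection fixes two places, each of them a letter or a gap between letters. Let $\eta',\eta''$ be their signs: $+1$ for a letter $S^2$ or an orthogonal gap, $-1$ for a letter $\Lambda^2$ or a symplectic gap. Let $\kappa',\kappa''$ be their integers, with the value $0$ for a gap. Put $\sgn(w)=\eta'\eta''(-1)^{\deg(w)/2}$.

Let $m'$ be the prime-to-$p$ part of $m$. The set $I(w,m)$ is empty if $\kappa(w)(m'-1)$ is odd. Otherwise it consists of the integers $q$ with $\kappa(w)m'\le q\le\kappa(w)m$ which, in the case $w=\bar w$, also satisfy
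\begin{equation}\label{signrule}
\sgn(w)^m=(-1)^{\lfloor (q-\varphi)/2\rfloor},\qquad
\varphi=\begin{cases}\kappa'+\kappa''&\text{if $m$ is odd,}\\ 2\kappa'&\text{if $m$ is even.}\end{cases}
\end{equation}
Finally, let $K_q$ be the simplicial vector space of reduced chains on the sphere $\Delta^q/\partial\Delta^q$, with $K_0=\K$, and let
$$L_q(z)=\sum_{i,j}\dim\pi_iS^j(K_q)\,t^{-i}z^j.$$
These series are classical. One has $L_0=(1-z)^{-1}$. For $q>0$, $L_q$ is the series of $H^*(K(\mathbb{Z},q);\mathbb{F}_p)$ in which a Cartan--Serre generator of degree $i$ involving $k$ Steenrod powers counts as $t^{-i}z^{p^k}$ \cite{Na}.

\begin{theorem}\label{thmG}
Assume that $p$ is odd, or that $G=GL(V)$ and each $M_i$ is some $gl^{(a,b)}$. The stable cohomology of $G$ with coefficients in $F_1^*(M_1)\otimes\dots\otimes F_n^*(M_n)$ has Poincar\'e series
$$\prod_{w}\ \prod_{m\ge1}\ \prod_{q\in I(w,m)}L_q(\hat z_w^{\,m}).$$
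Here $w$ runs over the primitive necklaces up to mirror, and $\hat z_w$ is $z_w$ with each $x_i$ replaced by $t^{\kappa_i}x_i$.

If all the $F_i^*$ equal $S^*$, the cohomology is a polynomial algebra. It has one generator of multidegree $z_w^m$ for each $(w,m)$, except for those with $w=\bar w$ and $\sgn(w)^m=-1$.
\end{theorem}

Both theorems concern the stable range only. Bilinear forms, and orthogonal and symplectic groups, are not treated in characteristic $2$.

\begin{remark}\rm
Theorem \ref{thmG} gives odd-degree classes for $\Gamma^{p(r)}gl$, contrary to Proposition 1.2 of the preprint \cite{T07}. That formula already fails in degree $0$: the invariants of $\Gamma^{p(r)}gl$ form the centre of $\K\mathfrak{S}_p$, so they have the same dimension as those of $S^{p(r)}gl$.
\end{remark}

The theorems are proved in Section 2. We encode the coefficients by a graph, and show that passing to its line graph, as in the higher block presentations of symbolic dynamics, preserves cohomology and eventually removes the twists. This uses Cha{\l}upnik's adjunction method \cite{Ch} and the computations of \cite{FFSS}; the details are in Section 3. Section 4 treats the untwisted case, starting from Donkin's invariant theory \cite{Do1,Do2}.

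\section{Computation of the Poincar\'e series}

Cohomology commutes with extension of scalars, so we take $\K=\mathbb{F}_p$. Functors are strict polynomial functors of several variables. Infinite sums such as $S=\bigoplus_d S^d$ are handled one homogeneous component at a time.

Let $F,F'$ be functors of $X=(X_j)$, and let $\mathcal{R}$ be a projective resolution of $\Gamma^*(\bigoplus_j X_j\otimes X'_j)$, finite in each polynomial degree. We put
$$\langle F,F'\rangle_X=\mathrm{Hom}\bigl(\mathcal{R},F(X)\otimes F'(X')\bigr).$$
The cohomology of this complex is $\mathrm{Ext}^*(F^\sharp,F')$, where $\sharp$ is Kuhn duality. It is also the stable cohomology of $\prod GL(V_j)$ with coefficients in $F(V^\vee)\otimes F'(V)$, compatibly with cup products \cite[Th.~1.5]{FF}, \cite[Th.~4.5]{T10}. The pairing is exact in each argument and symmetric up to homotopy. Pairings in different variables commute.

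If $F$ and $F'$ depend on further variables, $\simeq$ denotes an isomorphism in the derived category of functors of these variables. The Yoneda lemma gives $\langle S(\bigoplus_j Y_j\otimes X_j),F\rangle_X\simeq F(Y)$. Consider a substitution $\rho(X)_\alpha=X_{v(\alpha)}^{(b(\alpha))}$, and put $F_\rho=S(\bigoplus_\alpha Y_\alpha\otimes\rho(X)_\alpha)$. Exchanging two pairings gives
\begin{equation}\label{adj}
\langle F,F'\circ\rho\rangle_X\simeq\bigl\langle\langle F,F_\rho\rangle_X,\,F'\bigr\rangle_Y .
\end{equation}

\begin{definition}\rm
A \emph{system} $\Sigma$ consists of:
\begin{itemize}
\item a finite set $\V$ of vertices and a finite set $\A$ of letters, each with an involution $j\mapsto\bar j$;
\item for each $j\in\V\sqcup\A$, an integer $\kappa_j=\kappa_{\bar j}\in\{0,1,2\}$ and a sign $\eta_j$, equal to $+1$ if $j\ne\bar j$;
\item maps $v:\A\to\V$ and $b:\A\to\mathbb{N}$.
\end{itemize}
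If $p=2$ we require $\Sigma$ to be \emph{oriented}: $\V=\V_+\sqcup\overline{\V_+}$, and for each $\alpha$ exactly one of $v(\alpha)$, $v(\bar\alpha)$ lies in $\V_+$.
\end{definition}

Put $S^2_+=S^2$ and $S^2_-=\Lambda^2$. For $J=\V$ or $\A$, introduce parameter spaces $P_j=P_{\bar j}$ and let
$$M_J(X)=\bigoplus_{\{j,\bar j\},\ j\ne\bar j}P_j\otimes X_j\otimes X_{\bar j}\ \oplus\ \bigoplus_{j=\bar j}P_j\otimes S^2_{\eta_j}X_j .$$
Then $Z(\Sigma)=\langle SM_\V,SM_\A\circ\rho\rangle$ is a complex of functors of the $P_j$. Substitute $P_j=K_{\kappa_j}$ in each simplicial degree, and let $H(\Sigma)$ be the cohomology of the total complex, simplicial degrees being counted negatively. It is graded by the multidegree $d\in\mathbb{N}^\A$ of $SM_\A$ in its variables $X_\alpha$; one has $d_\alpha=d_{\bar\alpha}$. Let
$$\mathbf{H}_\Sigma=\sum_{i,d}\dim H^i(\Sigma)_d\,t^iy^d.$$

The necklaces of $\Sigma$ are defined as in the introduction, with $\beta$ allowed to follow $\alpha$ when $v(\bar\beta)=\overline{v(\alpha)}$. The gap between these letters carries $\eta_{v(\alpha)}$ and $\kappa_{v(\alpha)}$, and $\kappa(w)$ is now the sum over all letters and gaps. If $w$ has letters $\alpha_j$ of depths $h_j$, we put
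$$z_w=t^{\deg w}\prod_j(y_{\alpha_j}y_{\bar\alpha_j})^{p^{h_j}},\qquad
\mathbf{N}_\Sigma=\prod_{w}\prod_{m\ge1}\prod_{q\in I(w,m)}L_q(z_w^m),$$
where $w$ runs over the primitive necklaces up to mirror.

\begin{theorem}\label{thmsys}
For every system, $\mathbf{H}_\Sigma=\mathbf{N}_\Sigma$. If all the $\kappa_j$ vanish, $H(\Sigma)$ is a polynomial algebra.
\end{theorem}

Let us first deduce the statements of the introduction. Take $\V=\{v,\bar v\}$ for $GL$, and a single vertex of sign $+1$ or $-1$ for $O$ or $Sp$, always with $\kappa_v=0$. By \cite[Th.~4.5]{T10}, $\langle SM_\V,-\rangle$ computes the stable cohomology of $G$. By d\'ecalage \cite[I.4.3.2]{Il}, the homotopy of $S^\mu(K_{\kappa_i}\otimes M)$ is $F_i^\mu(M)$, concentrated in degree $\kappa_i\mu$. Theorem \ref{thmG} follows on setting $y_\alpha y_{\bar\alpha}=t^{\kappa_i}x_i$.

In the situation of Theorem \ref{thmGL}, the letters of a necklace are all covariant or all contravariant, and the mirror exchanges the two cases. This gives the generators. Now attach each digit to its opening bracket. A letter $i$ at depth $h$, with its $b_i$ digits, then corresponds to a monomial of $x_i^{p^h}E_{b_i}(t^{p^h})$, which we view as an edge from $a_i+h$ to $b_i+h$. The primitive closed walks in this graph are the primitive necklaces with all depths raised by some $k\ge0$. The cycle expansion of a determinant \cite{Am} gives $\det(1-\mathbf{T})=\prod_w\prod_{k\ge0}(1-z_w^{p^k})$, and the series of Theorem \ref{thmGL} follows.

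We prove Theorem \ref{thmsys} by showing that $\mathbf{H}$ and $\mathbf{N}$ satisfy the same recursion.

\begin{definition}\rm
The \emph{derived system} $\Sigma'$ has vertex set $\V'=\A$, with the given involution, signs and integers. Its letters are the triples $\gamma=(\alpha,\eps,\beta)$ such that $\beta$ may follow $\alpha$ and $0\le\eps<p^c$, where $c=\min(b(\alpha),a(\beta))$. We put
$$\bar\gamma=(\bar\beta,\eps,\bar\alpha),\qquad v(\gamma)=\beta,\qquad b(\gamma)=b(\alpha)-c,\qquad\kappa_\gamma=\kappa_{v(\alpha)},$$
and $\eta_\gamma=(-1)^\eps\eta_{v(\alpha)}$ if $\gamma=\bar\gamma$. We also put $\delta(\gamma)=2\eps p^{|b(\alpha)-a(\beta)|}$.
\end{definition}

If $\Sigma$ is oriented, so is $\Sigma'$, with $\V'_+=v^{-1}(\V_+)$. Consider the change of variables
\begin{equation}\label{subst}
y_\gamma\longmapsto t^{\delta(\gamma)/2}\,y_{v(\gamma)}^{\,p^{b(\gamma)}} .
\end{equation}

\begin{lemma}\label{lemH}
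The substitution \eqref{subst} sends $\mathbf{H}_{\Sigma'}$ to $\mathbf{H}_\Sigma$.
\end{lemma}

\begin{proof}
Apply \eqref{adj} to $Z(\Sigma)$ and put $U_\alpha=Y_{\bar\alpha}$. This relabelling leaves $M_\A$ unchanged. Proposition \ref{contract} identifies the inner pairing with $SM_{\A'}(\rho'(U))$, where $P_\gamma$ is a Frobenius twist of $P_{v(\alpha)}$ placed in degree $\delta(\gamma)$. Hence $Z(\Sigma)\simeq Z(\Sigma')$ for these values of the $P_\gamma$.

In each multidegree this is a chain of quasi-isomorphisms of bounded complexes of functors of the parameters. It therefore survives the substitution of simplicial vector spaces. Since $K_q^{(r)}\cong K_q$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemN}
The substitution \eqref{subst} sends $\mathbf{N}_{\Sigma'}$ to $\mathbf{N}_\Sigma$.
\end{lemma}

\begin{proof}
Let $w$ have letters $\alpha_j$ of depths $h_j$. Between $\alpha_j$ and $\alpha_{j+1}$ stand $b(\alpha_j)$ opening brackets, followed by $a(\alpha_{j+1})$ closing ones. They contain $c=\min(b(\alpha_j),a(\alpha_{j+1}))$ matched pairs, whose depths are the $c$ consecutive integers starting at $\max(h_j,h_{j+1})$. Read their digits as the base $p$ expansion of an integer $\eps_j$, the outermost pair giving the units.

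Erase these pairs and the old letters. Insert $\gamma_j=(\alpha_j,\eps_j,\alpha_{j+1})$ in the $j$-th gap, before its remaining opening brackets or after its remaining closing brackets. This gives a necklace $w'$ of $\Sigma'$. The construction can be reversed, and it commutes with rotations and with the mirror.

The remaining pairs keep their depths. The letter $\gamma_j$ has depth $h'_j=\min(h_j,h_{j+1})$, so that $h_{j+1}=h'_j+b(\gamma_j)$ and $h_j=h'_j+b(\bar\gamma_j)$. The pairs erased from the $j$-th gap contributed $\delta(\gamma_j)p^{h'_j}$ to $\deg w$. Hence \eqref{subst} sends $z_{w'}$ to $z_w$.

Letters become gaps and gaps become letters, with the same integers $\kappa$. Suppose that $w=\bar w$ is primitive, so that $p$ is odd. Then $(\deg w-\deg w')/2\equiv\sum_j\eps_j\pmod 2$. Gaps exchanged by the reflection cancel in this sum, and a fixed gap becomes a letter whose sign is multiplied by $(-1)^{\eps_j}$. Thus $\sgn(w')=\sgn(w)$. In all cases $I(w',m)=I(w,m)$.
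\end{proof}

\noindent\textit{Proof of Theorem \ref{thmsys}.}
Suppose that some $\mathbf{H}_\Sigma-\mathbf{N}_\Sigma$ is nonzero. Among all systems, choose a monomial in such a difference whose total degree in $y$ is least. By the two lemmas, it is the image of a monomial of $\mathbf{H}_{\Sigma'}-\mathbf{N}_{\Sigma'}$. Apply Proposition \ref{base} to the subsystem of $\Sigma'$ formed by the letters with $a=b=0$. It shows that the latter monomial involves some $y_\gamma$ with $b(\gamma)>0$. By \eqref{subst} this monomial has smaller total degree, a contradiction.

Now let all the $\kappa_j$ vanish. Then $H(\Sigma)$ is the stable cohomology of a product of general linear groups with coefficients in a symmetric algebra. We have just shown that it lies in even degrees, so it is commutative. Block sum of matrices makes it a connected Hopf algebra of finite type for the grading by $|d|=\sum d_\alpha$. By Borel's theorem \cite[Th.~7.11]{MM} it is a tensor product of algebras with one generator. It remains to show that $x^p\neq0$ for every nonzero $x\in H^i(\Sigma)_d$. This is clear if $d$ involves only untwisted letters, since $x$ is then an invariant polynomial (Lemma \ref{leminv}).

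We argue by induction on $|d|$, for all systems at once. The iterated pairing \eqref{adj} presents the algebra $H(\Sigma)$ as the stable cohomology of $GL(X)\times GL(Y)$ with coefficients in $SM_\V(X^\vee)\otimes F_\rho\otimes SM_\A(Y^\vee)$. Consider the Hochschild--Serre spectral sequence for the normal subgroup $GL(X)$. By Proposition \ref{contract}, its second page is the algebra $H(\Sigma')$. It lies in even degrees, so the spectral sequence degenerates.

The leading term of $x$ is thus a nonzero sum of classes $x_{d'}\in H(\Sigma')_{d'}$. By \eqref{subst}, each $d'$ satisfies $|d'|<|d|$ or involves only untwisted letters. So $x_{d'}^p\ne0$ whenever $x_{d'}\ne0$. These powers have distinct multidegrees, hence $(\sum x_{d'})^p\ne0$ and $x^p\ne0$.\hfill$\square$

\section{Contraction of the vertices}

We call a complex \emph{formal} if it is isomorphic to its cohomology in the derived category. A Frobenius twist of a graded space multiplies its degrees by $p$.

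\begin{lemma}\label{lemGL}
Let $F(X)=S(\bigoplus_\alpha Y_\alpha\otimes X^{(b_\alpha)})$ and $F'(X)=S(\bigoplus_\beta Y'_\beta\otimes X^{(b_\beta)})$. The complex
$$\langle S(P\otimes X\otimes X'),\,F(X)\otimes F'(X')\rangle_{X,X'}$$
of functors of $P,Y,Y'$ is formal. Its cohomology algebra is $S(\bigoplus_{\alpha,\beta}C_{\alpha\beta})$, where
$$C_{\alpha\beta}=P^{(r)}\otimes Y_\alpha^{(r-b_\alpha)}\otimes {Y'_\beta}^{(r-b_\beta)}\otimes E_c^{(r-c)},\qquad r=\max(b_\alpha,b_\beta),\quad c=\min(b_\alpha,b_\beta).$$
\end{lemma}

\begin{proof}
By the Yoneda lemma in $X'$, the complex is $\langle F'(P\otimes X),F(X)\rangle_X$. We absorb $P^{(b_\beta)}$ into $Y'_\beta$ and take $P=\K$. For an exponential functor $A$, such as $F$ or $F'$, the cup product
\begin{equation}\label{expo}
\langle A,F_1\rangle\otimes\langle A,F_2\rangle\longrightarrow\langle A,F_1\otimes F_2\rangle
\end{equation}
is a quasi-isomorphism \cite[Th.~1.7]{FFSS}. It comes from a lift of the comultiplication to $\mathcal{R}$, so it is natural in all other variables. Using it in both arguments, we reduce to one $\alpha$ and one $\beta$. By symmetry, we need only consider
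$$D_{r,c}(Y',Y)=\langle S(Y'\otimes X^{(r)}),S(Y\otimes X^{(c)})\rangle_X,\qquad r\ge c.$$
When $Y$ and $Y'$ are lines, \cite[Th.~4.5]{FFSS} says that $H^*D_{r,c}$ is the symmetric algebra on its component of degree one in $Y'$. Choosing bases and using \eqref{expo} again, we get the same statement for all $Y$ and $Y'$.

If $r=c$, this component is $Y'\otimes Y\otimes E_c$ \cite[Th.~4.10]{FS}. Formality in this case is known \cite{vdK}; it follows from \eqref{untwist} in this way. Let $B$ be a functor of $(Y',Y)$, viewed as a bifunctor by dualizing one variable. By \eqref{adj} and the Yoneda lemma, $\langle D_{c,c},B\rangle$ and $\langle H^*D_{c,c},B\rangle$ compute the two sides of \eqref{untwist}. The hypercohomology spectral sequence of $\mathbf{R}\mathrm{Hom}(B^\sharp,D_{c,c})$ therefore degenerates for every $B$. By Deligne's criterion \cite[Prop.~1.2]{De}, this means that $D_{c,c}$ is formal.

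In general, \eqref{adj} and the Yoneda lemma now give
$$D_{r,c}(Y',Y)\simeq\langle S(Y'\otimes W^{(r-c)}),D_{c,c}(W,Y)\rangle_W\simeq S\bigl(Y'\otimes(E_c\otimes Y)^{(r-c)}\bigr).$$
This proves formality and identifies the generators.
\end{proof}

Let $\theta$ be the involution of $E_b=\HP(GL,gl^{(b)})$ induced by $g\mapsto\tr g^{-1}$ on the group and by transposition on the coefficients.

\begin{lemma}\label{lemsign}
If $p$ is odd, $\theta$ acts by $(-1)^\eps$ in degree $2\eps$.
\end{lemma}

\begin{proof}
The algebra $E_b$ is commutative. It is generated by twists of classes $e_j\in H_{\mathcal P}^{2p^{j-1}}(GL,gl^{(j)})$, $1\le j\le b$ \cite[Th.~4.10]{FS}. Since $\theta$ reverses products and commutes with twisting, it suffices to show that $\theta e_j=-e_j$.

Each $e_j$ spans its degree. The $p$-th power map
$$V^{(j)}\otimes V^{\vee(j)}\to S^p(V^{(j-1)})\otimes S^p(V^{\vee(j-1)})$$
commutes with transposition and sends $e_j$ to $e_{j-1}^p\ne0$ \cite[Cor.~5.9]{FFSS}. So, as observed in \cite{DV}, $\theta$ acts on all the $e_j$ by the same sign.

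Up to a nonzero scalar, $e_1$ is the class of the extension
$$0\to gl_N^{(1)}\to GL_N(W_2)\to GL_N\to1$$
given by Witt vectors of length two \cite[\S1]{FS}. The automorphism $g\mapsto\tr g^{-1}$ of the middle group acts on the kernel by minus the transposition. Hence $-\theta e_1=e_1$.
\end{proof}

\begin{remark}\rm
The statement of \cite[Th.~6.6]{T10}, which we do not use, corresponds to $\theta=1$ and gives $H^2(Sp,S^2V^{(1)})=0$. But this group contains the class of the extension $Sp(W_2)\to Sp$. For $p\ge5$ that class is visibly nonzero, since a transvection has no lift of order $p$. This agrees with Lemma \ref{lemsign}.
\end{remark}

\begin{proposition}\label{contract}
For every system, $\langle SM_\V,F_\rho\rangle_X$ is formal. Its cohomology algebra is $SM_{\A'}(\rho'(U))$, where $U_\alpha=Y_{\bar\alpha}$ and $\rho'$ is the substitution of $\Sigma'$. The parameter of $\gamma=(\alpha,\eps,\beta)$ is $P_{v(\alpha)}^{(r)}$, with $r=\max(b(\alpha),a(\beta))$, placed in degree $\delta(\gamma)$.
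\end{proposition}

\begin{proof}
By the K\"unneth formula we may treat each orbit $\{v,\bar v\}$ separately. If $v\ne\bar v$, we apply Lemma \ref{lemGL}: the summands indexed by the letters $(\alpha,\eps,\beta)$, as $\eps$ varies, make up $C_{\alpha\bar\beta}$.

Let $v=\bar v$, so that $p$ is odd, and put $F=F_\rho$. Following \cite{DV}, we use that $S^2_{\eta_v}X$ is the image of the projector $\frac12(1+\eta_v\sigma)$ of $X\otimes X$, where $\sigma$ is the flip. Our complex is therefore a direct summand of
$$\langle S(P\otimes X\otimes X),F(X)\rangle\simeq\langle S(P\otimes X\otimes X'),F(X)\otimes F(X')\rangle .$$
This isomorphism is the sum-diagonal adjunction. From right to left, it restricts to $X=X'$ and multiplies in $F$. So it is multiplicative in cohomology, and $\sigma$ corresponds to the exchange of $X$ and $X'$. By Lemma \ref{lemGL}, the right side is formal, with cohomology $S(C)$, where $C=\bigoplus C_{\alpha\beta}$ and $Y'=Y$. A summand of a formal complex is formal.

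By \eqref{expo}, $S(C)$ is a Hopf algebra, and a sum of endomorphisms of $X\otimes X$ acts on it by convolution. The multidegree of $C_{\alpha\beta}$ in the variables $Y$ is not a sum of two nonzero multidegrees occurring in $S(C)$. Hence $C$ consists of primitive elements and is stable under these endomorphisms, which act on it additively. The cohomology of our summand is thus the symmetric algebra on $(1+\eta_v\sigma)C$.

For $\alpha\ne\beta$, $\sigma$ exchanges $C_{\alpha\beta}$ and $C_{\beta\alpha}$, so one copy remains. On $C_{\alpha\alpha}=P^{(b)}\otimes Y_\alpha\otimes Y_\alpha\otimes E_b$, it exchanges the two factors $Y_\alpha$ and acts on $E_b$ by $\theta$; to see this, take $P=\K$ and evaluate at $(X,X')=(V,V^\vee)$. By Lemma \ref{lemsign}, what remains in degree $2\eps$ is $P^{(b)}\otimes S^2_{(-1)^\eps\eta_v}Y_\alpha$, as required.
\end{proof}

\section{Untwisted systems}

In this section $b=0$, so necklaces have no brackets. We take $P_j$ to be the reduced linearization $\K[\Omega_j]$ of a finite pointed set. For a primitive necklace $w$, let $\Omega_w$ be the smash product of the sets attached to its letters and gaps. We write $Q$ for indecomposables. For related results, see \cite{Zu} on orthogonal and symplectic invariants, and \cite{BR} on derived matrix invariants in characteristic zero.

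\begin{lemma}\label{leminv}
The cohomology of $Z(\Sigma)$ is a stable ring of invariants $B$, concentrated in degree $0$. It is a reduced bicommutative Hopf algebra. Naturally in the pointed sets,
$$QB\cong\bigoplus_{w}\bigoplus_{m\ge1}Q_{w,m},$$
where $w$ runs over the primitive necklaces up to mirror. If $w\ne\bar w$, then $Q_{w,m}=\K[\Omega_w^{\wedge m}]^{\mathbb{Z}/m}$. If $w=\bar w$, then $Q_{w,m}$ is the subspace of these invariants on which reflection acts by $\sgn(w)^m$.
\end{lemma}

\begin{proof}
The module $S(V\otimes W)$ has a good filtration \cite[Th.~III.1.4]{ABW}. For $p$ odd, $S(S^2_\pm V)$ is a summand of $S(V\otimes V)$. Good filtrations pass to tensor products and summands, and they force higher cohomology to vanish \cite[II.4]{Ja}. So only invariants remain.

Explicitly, $B$ is the stable ring of invariants of square matrices $\xi_v$ and $\zeta_\alpha$, with one matrix for each non-base point of $\Omega_v$ or $\Omega_\alpha$. These matrices are subject to the condition of being fixed by the involution
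$$(\tau\xi)_v=\eta_v\,\tr\xi_{\bar v},\qquad(\tau\zeta)_\alpha=\eta_\alpha\,\tr\zeta_{\bar\alpha},$$
and the group acts by
$$\xi_v\mapsto g_v\,\xi_v\,\tr g_{\bar v},\qquad \zeta_\alpha\mapsto\tr g_{v(\bar\alpha)}^{-1}\,\zeta_\alpha\,g_{v(\alpha)}^{-1}.$$
This ring is reduced, and block sum gives the Hopf structure.

Define $\widetilde B$ in the same way, but without the condition, and with each $\tr g$ replaced by $\tr g'$ for an independent family $g'$. This is the stable ring of invariants of an ordinary quiver. Let $c_k(u)$ be the coefficient of $\lambda^k$ in $\det(1-\lambda u)$. By Donkin's theorems \cite{Do1,Do2}, $\widetilde B$ is the polynomial ring on the $c_k(u)$, where $k\ge1$ and $u$ runs over the primitive closed paths $\zeta_{\alpha_1}\xi_{v(\alpha_1)}\cdots\zeta_{\alpha_l}\xi_{v(\alpha_l)}$ of this quiver, up to rotation. Sending $c_k(u)$ to the orbit sum of $u^k$ gives
$$Q\widetilde B\cong\bigoplus_{w\text{ primitive}}\ \bigoplus_{m\ge1}\K[\Omega_w^{\wedge m}]^{\mathbb{Z}/m}.$$
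This is natural in the pointed sets, because $c_k(u^s)\equiv s\,c_{ks}(u)$ modulo decomposables. The involution $\tau$ exchanges the summands of $w$ and $\bar w$. If $w=\bar w$, it acts as $\sgn(w)^m$ times the reflection.

If $\Sigma$ is oriented, $B$ is itself the ring of an ordinary quiver, with one necklace from each mirror pair, and we are done. Otherwise $p$ is odd, and we use the forgetful and hyperbolic maps familiar from hermitian $K$-theory. Let $f:\widetilde B\to B$ be the restriction, and let $f':B\to\widetilde B$ be the pullback along
$$(\xi,\zeta)\mapsto\left(\begin{pmatrix}0&\xi\\ \tau\xi&0\end{pmatrix},\begin{pmatrix}0&\tau\zeta\\ \zeta&0\end{pmatrix}\right).$$
For independent $g$ and $g'$, this point is equivalent to $(\xi,\zeta)\oplus\tau(\xi,\zeta)$. So $f'f=1+\tau$ on $Q\widetilde B$. If $(\xi,\zeta)$ is fixed by $\tau$, the point is equivalent to $(\xi,\zeta)\oplus(\xi,\zeta)$ with $g=g'$, because $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is congruent to the identity over $\overline{\mathbb{F}}_p$. So $ff'=2$ on $QB$. Hence $f'$ identifies $QB$ with $(Q\widetilde B)^\tau$.
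\end{proof}

\begin{lemma}\label{lemfree}
Let $B_\bullet$ be a simplicial bicommutative Hopf algebra over $\mathbb{F}_p$ whose terms are reduced, connected, evenly graded and of finite type. Assume that $d_0=d_1$ on $B_1$. Then $B_\bullet$ is weakly equivalent to $S(\bigoplus K_q)$, with one summand $K_q$ for each element of a homogeneous basis of $\pi_qQB_\bullet$, $q\ge0$.
\end{lemma}

\begin{proof}
Connected bicommutative Hopf algebras form an abelian category, on which $Q$ is additive. Let $N_q\subset B_q$ be the intersection of the Hopf kernels of $d_1,\dots,d_q$. By the Dold--Kan decomposition, $QN_\bullet$ is the normalized complex of $QB_\bullet$.

We claim that every cycle of $QN_q$ lifts to an element of $B_q$ all of whose faces vanish. Choose a lift $x$ in the augmentation ideal of $N_q$. If $q\le1$, it has the required property.

Let $q\ge2$, and let $Z$ and $R$ be the Hopf kernel and the image of $d_0:N_{q-1}\to N_{q-2}$. Since $R$ is reduced, it is polynomial by Borel's theorem. So $N_{q-1}\to R$ has an algebra section, and $N_{q-1}\cong Z\otimes R$ as algebras \cite[\S4]{MM}. In particular $QZ\to QN_{q-1}$ is injective. Now $d_0x$ lies in $Z$ and vanishes in $QN_{q-1}$. Hence $d_0x=\sum_k u_ku'_k$ with $u_k,u'_k$ in the augmentation ideal of $Z$. All faces of $u_k$ and $u'_k$ vanish. By the simplicial identities, so do all faces of
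$$x-\sum_k s_0u_k\cdot(s_0u'_k-s_1u'_k).$$
This element has the same image as $x$ in $QB_q$, which proves the claim.

Lifting a basis in this way gives an algebra map $S(\bigoplus K_q)\to B_\bullet$ which is a weak equivalence on indecomposables. Filter both sides by powers of the augmentation ideal; the filtrations are finite in each weight. The $B_q$ are polynomial, so the graded pieces of the map are $S^j(\bigoplus K_q)\to S^j(QB_\bullet)$. These are weak equivalences, since weak equivalences of simplicial vector spaces are homotopy equivalences.
\end{proof}

\begin{lemma}\label{lemsphere}
Let each $\Omega_j$ be the simplicial sphere of dimension $\kappa_j$. Then $\pi_qQ_{w,m}$ has dimension one for $q\in I(w,m)$, and is zero otherwise.
\end{lemma}

\begin{proof}
Put $\kappa=\kappa(w)$. The realization of $\Omega_w^{\wedge m}$ is the one-point compactification of the permutation representation $R=(\mathbb{R}^\kappa)^m$. Let $C$ be the Sylow $p$-subgroup of $\mathbb{Z}/m$. The homology of the $C$-invariant chains is a Bredon homology, so it is an equivariant homotopy invariant and can be computed from any equivariant cell structure. We use the standard one.

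Write $R=R^C\oplus R'$, where $\dim R^C=\kappa m'$. Starting from the cell $R^C$, add the irreducible summands of $R'$ in order of decreasing kernels. A plane adds an orbit of rays and an orbit of sectors, each multiplied by the preceding subspace. A line, which occurs only if $p=2$, adds an orbit of half-lines. Apart from the base point, we get one orbit of cells in each dimension from $\kappa m'$ to $\kappa m$.

All the orbit sums are cycles modulo $p$. Indeed, the sum of the sectors or of the half-lines is a fundamental class, and the boundary of the sum of the rays is divisible by the number of rays. So the $C$-invariant chains have one-dimensional homology in each of these degrees.

It remains to take invariants under $\mathbb{Z}/m'$, which is an exact operation. If $p=2$, this group acts trivially on a line over $\mathbb{F}_2$. If $p$ is odd, the $C$-equivariant automorphisms of $R'$ form a product of complex general linear groups, which is connected. So a generator of $\mathbb{Z}/m'$ acts by its determinant on $R^C$, namely $(-1)^{\kappa(m'-1)}$. This settles the case $w\ne\bar w$.

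Let $w=\bar w$, and take the reflection of $w^m$ through a copy of the fixed place carrying $\kappa'$. Choose the planes and the orbits of rays to be stable under it. It reverses the orientation of each plane. It therefore acts on the class of degree $q=\kappa m'+s$ by $(-1)^{\lfloor s/2\rfloor}$ times its determinant on $R^C$. Now $R^C$ is the permutation representation attached to $w^{m'}$, and the reflection fixes exactly $\varphi$ of its coordinates. The determinant is $(-1)^{(\kappa m'-\varphi)/2}$, so the total sign is $(-1)^{\lfloor(q-\varphi)/2\rfloor}$. This gives \eqref{signrule}.
\end{proof}

\begin{proposition}\label{base}
If $b=0$, then $\mathbf{H}_\Sigma=\mathbf{N}_\Sigma$.
\end{proposition}

\begin{proof}
Evaluate the functor $B$ of Lemma \ref{leminv} on the simplicial spheres. Then $H^{-i}(\Sigma)=\pi_iB_\bullet$. Each sphere is constant or has a single vertex, so $d_0=d_1$ on $B_1$. By Lemmas \ref{lemfree} and \ref{lemsphere}, $B_\bullet$ is weakly equivalent to a tensor product with one factor $S(K_q)$ for each $w$, each $m$ and each $q\in I(w,m)$. This factor is generated in multidegree $z_w^m$, so it contributes $L_q(z_w^m)$.
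\end{proof}

\begin{thebibliography}{FFSS}
\bibitem[ABW]{ABW} K.~Akin, D.~Buchsbaum, J.~Weyman, Schur functors and Schur complexes, Adv. Math. 44 (1982).
\bibitem[Am]{Am} S.~A.~Amitsur, On the characteristic polynomial of a sum of matrices, Linear Multilinear Algebra 8 (1980).
\bibitem[BR]{BR} Y.~Berest, A.~Ramadoss, Stable representation homology and Koszul duality, J. Reine Angew. Math. 715 (2016).
\bibitem[Ch]{Ch} M.~Cha{\l}upnik, Derived Kan extension for strict polynomial functors, Int. Math. Res. Not. (2015); arXiv:1106.3362.
\bibitem[De]{De} P.~Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales, Publ. Math. IH\'ES 35 (1968).
\bibitem[DV]{DV} A.~Djament, C.~Vespa, Sur l'homologie des groupes orthogonaux et symplectiques \`a coefficients tordus, Ann. Sci. \'ENS 43 (2010).
\bibitem[Do1]{Do1} S.~Donkin, Invariant functions on matrices, Math. Proc. Cambridge Philos. Soc. 113 (1993).
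\bibitem[Do2]{Do2} S.~Donkin, Polynomial invariants of representations of quivers, Comment. Math. Helv. 69 (1994).
\bibitem[FF]{FF} V.~Franjou, E.~Friedlander, Cohomology of bifunctors, Proc. London Math. Soc. 97 (2008).
\bibitem[FFSS]{FFSS} V.~Franjou, E.~Friedlander, A.~Scorichenko, A.~Suslin, General linear and functor cohomology over finite fields, Ann. of Math. 150 (1999).
\bibitem[FS]{FS} E.~Friedlander, A.~Suslin, Cohomology of finite group schemes over a field, Invent. Math. 127 (1997).
\bibitem[Il]{Il} L.~Illusie, Complexe cotangent et d\'eformations I, Lecture Notes in Math. 239, Springer, 1971.
\bibitem[Ja]{Ja} J.~C.~Jantzen, Representations of algebraic groups, 2nd ed., AMS, 2003.
\bibitem[MM]{MM} J.~Milnor, J.~Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965).
\bibitem[Na]{Na} M.~Nakaoka, Cohomology mod $p$ of symmetric products of spheres, J. Inst. Polytech. Osaka City Univ. 9 (1958).
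\bibitem[Ph]{Ph} V.~T.~Pham, Ext-groups in the category of strict polynomial functors, arXiv:2306.12004.
\bibitem[T07]{T07} A.~Touz\'e, Cohomologie du groupe lin\'eaire \`a coefficients dans les polyn\^omes de matrices, arXiv:math/0701504; C. R. Math. 345 (2007).
\bibitem[T10]{T10} A.~Touz\'e, Cohomology of classical algebraic groups from the functorial viewpoint, Adv. Math. 225 (2010); arXiv:0902.4459.
\bibitem[T13]{T13} A.~Touz\'e, A construction of the universal classes for algebraic groups with the twisting spectral sequence, Transform. Groups 18 (2013).
\bibitem[vdK]{vdK} W.~van der Kallen, Lectures on bifunctors and finite generation of rational cohomology algebras, arXiv:1208.3097.
\bibitem[Zu]{Zu} A.~N.~Zubkov, Invariants of an adjoint action of classical groups, Algebra and Logic 38 (1999).
\end{thebibliography}

\end{document}
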